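\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{Periodic stripes and their breakdown away from criticality\\ in the large volume limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized antiferromagnetic functional given by $J$ times the $1$-perimeter minus a nonlocal term with kernel $(1+\|\zeta\|_1)^{-p}$. Daneri and Runa proved that for $p\ge d+2$ its minimizers on all large periodic boxes are stripes, provided the distance $\tau=J_c-J$ from the critical coupling is below a threshold obtained by compactness. We prove this in the explicit range $0<\tau\le J_c/20$, for every dimension $d$ and every $p\ge d+2$, and in the range $0<\tau\le J_c/2000$ for every $p\ge d+5/3$. We also show that for $d\ge2$ the result extends neither to all subcritical couplings nor to all integrable kernels. A staircase defect lowers the energy of stripes for every $p>d$ when $J$ is small, and for every $J>0$ when $d<p\le d+1/10$.
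\end{abstract}

\section{Introduction}

Let $d\ge1$, $p>d$, $J>0$, $L>0$ and $Q_L=[0,L)^d$. To a $Q_L$-periodic set $E\subset\R^d$ of locally finite perimeter we associate the energy
\begin{equation}\label{eq:F}
\F_{J,L}(E)=\frac1{L^d}\Big(J\per_1(E,Q_L)-\int_{\R^d}\int_{Q_L}|\chi_E(x+\zeta)-\chi_E(x)|K(\zeta)\dd x\dd\zeta\Big).
\end{equation}
Here $K(\zeta)=(1+\|\zeta\|_1)^{-p}$, $\|\zeta\|_1=\sum_i|\zeta_i|$, and $\per_1(E,Q_L)=\int_{\partial E\cap Q_L}\|\nu^E\|_1\dd\mathcal H^{d-1}$, with $\partial E$ the reduced boundary and $\nu^E$ its normal.

The critical coupling $J_c=\int_{\R^d}|\zeta_1|K(\zeta)\dd\zeta$ is finite exactly when $p>d+1$, and in that case we put $\tau=J_c-J$. Above $J_c$ the minimizers are $\emptyset$ and $\R^d$. Below $J_c$ the natural candidates are the \emph{periodic stripes of width $h$}, that is, the images of
\[
\bigcup_{k\in\Z}[2kh,(2k+1)h)\times\R^{d-1}
\]
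under translations and permutations of the coordinates. Their energy density is denoted by $e_J(h)$. For $0<J<J_c$ the function $e_J$ has a unique minimum point $h^*$ (Corollary~\ref{cor:1d}). We write $\mathcal C_L$ for the class of $Q_L$-periodic sets whose characteristic function depends on one coordinate only.

Building on \cite{DR19}, where the case $L\in2h^*\N$ is treated, Daneri and Runa obtained the following result. They state it after a rescaling which makes $h^*$ of order one.

\begin{theorem}[{\cite[Theorem 1.2]{DR25}}]\label{thm:DR}
Given $d\ge1$ and $p\ge d+2$, there are $\bar\tau,\bar L>0$ such that the minimizers of $\F_{J,L}$ are periodic stripes whenever $0<\tau<\bar\tau$ and $L\ge\bar Lh^*$.
\end{theorem}

The threshold $\bar\tau$ comes from a compactness and rigidity argument in the limit $\tau\to0$. It depends on $d$ and $p$ in an unspecified way, so the theorem cannot be applied to any given value of $J$. Our main result removes this limitation.

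\begin{theorem}\label{thm:main}
Let $d\ge1$ and assume one of the following:
\begin{enumerate}[(a)]
\item $p\ge d+2$ and $0<\tau\le J_c/20$;
\item $p\ge d+5/3$ and $0<\tau\le J_c/2000$.
\end{enumerate}
There is $\bar L$, depending only on $p-d$, with the following property. If $L\ge\bar Lh^*$ or $L\in2h^*\N$, then the minimizers of $\F_{J,L}$ are exactly the periodic stripes whose width minimizes $e_J$ in $\{L/(2n):n\in\N\}$.
\end{theorem}

The strongest statement one could hope for is that stripes are optimal in large boxes for all $p>d$ and all $0<J<J_c$. There is evidence for it in both parameters. For $d=2$ and power laws in the $1$-norm, stripes beat checkerboards at large scales for every $p>2$ \cite{GLL11}. For the isotropic Yukawa energy, stripes are optimal on compatible boxes at every subcritical coupling \cite{Reg26a,Reg26b}. Nevertheless the statement is false, again in both parameters.

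\begin{theorem}\label{thm:neg}
Let $d\ge2$, $p>d$, $0<J<J_c$, and assume one of the following:
\begin{enumerate}[(a)]
\item $p\le d+1/10$;
\item $h^*\le\dfrac4{3(p-d+1)}$, which holds for all sufficiently small $J$.
\end{enumerate}
Then there is $c>0$ such that $\min\F_{J,L}\le\min_{\mathcal C_L}\F_{J,L}-c/L$ for all large $L$. In particular, no minimizer belongs to $\mathcal C_L$.
\end{theorem}

\begin{remark}
For $d\ge2$ and $p\ge d+2$, the best threshold in Theorem~\ref{thm:DR} therefore satisfies $J_c/20\le\bar\tau<J_c$. In case (a) of Theorem~\ref{thm:neg} one has $J_c=\infty$, and stripes fail however wide they are. We do not determine the exact boundary of the striped regime, and the numerical constants above are not optimal. Boxes with $L<\bar Lh^*$ and $L\notin2h^*\N$ are not treated here.
\end{remark}

The proof of Theorem~\ref{thm:main} uses neither a limit $\tau\to0$ nor a partition of the box into regions of different orientation. It has three new ingredients.
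\begin{itemize}
\item A lower bound for the energy of a one-dimensional slice in terms of its Fourier coefficients. It is an equality both for constant slices and for the best stripes that fit in the box (Theorem~\ref{thm:1d}).
\item An inequality between Fourier multipliers, with a constant independent of $d$. It bounds the gain from oscillating in several directions by the cross interaction between these directions (Lemma~\ref{lem:mult}).
\item A comparison between the cross interactions at different length scales (Lemma~\ref{lem:scales}).
\end{itemize}

\subsection{Scientific context}

In one dimension, periodicity of minimizers for kernels of this type follows from reflection positivity \cite{GLL06}. In higher dimension, the energy carried by corners was identified in \cite{GLL11} as the mechanism which favours stripes. Giuliani and Seiringer \cite{GS16} proved that a lattice version of \eqref{eq:F} has striped ground states for $p>2d$ and $J$ near $J_c$.

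In the continuum, Goldman and Runa \cite{GR19} obtained stripes in the limit $\tau\to0$ for $p>2d$, and Daneri and Runa \cite{DR19,DR25} obtained exact stripes for $p\ge d+2$. Kerschbaum \cite{Ker22} reached an unspecified interval of exponents below $d+2$, for $L\in2h^*\N$. Screened kernels, volume constraints, diffuse interfaces and isotropic power laws are studied in \cite{DR20,DR21,DKR22,DR24}. All these higher-dimensional results are perturbative. From \cite{GR19,DR19} we take the idea of splitting the energy into one-dimensional terms and a cross interaction.

Non-perturbative results were recently proved by Reggiani \cite{Reg26a,Reg26b} for the isotropic Ohta--Kawasaki and Yukawa energies, on boxes compatible with the optimal width. Our Lemma~\ref{lem:id} is the one-dimensional case of the comparison identity of \cite{Reg26a}, and the multiplier in it is the extremal bandlimited minorant of the Poisson kernel, see \cite{CCM19}. Those results do not cover \eqref{eq:F}, for which Theorem~\ref{thm:neg} shows that the picture is different. Finally, the use of subadditivity in Lemma~\ref{lem:scales} is in the spirit of the argument of Kindler and O'Donnell \cite{KO12} for Gaussian noise sensitivity.

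\section{Notation and preliminary results}

Throughout, $s=p-d>0$, and sets are identified up to null sets. We describe a periodic set $E$ by
\[
u=2\chi_E-1=\sum_{\xi\in\frac\pi L\Z^d}\hat u(\xi)e^{2i\xi\cdot x},
\]
and we write $\F(u)$ for $\F_{J,L}(E)$. For a bounded function $m$ we set $\langle m\rangle_u=\sum_\xi m(\xi)|\hat u(\xi)|^2$. By Parseval's identity, $\langle1\rangle_u=1$ and
\begin{equation}\label{eq:pars}
\langle\cos(2\xi\cdot\zeta)\rangle_u=\fint_{Q_L}u(x)u(x+\zeta)\dd x=1-2\fint_{Q_L}|\chi_E(x+\zeta)-\chi_E(x)|\dd x .
\end{equation}

The kernel is a superposition of products of the probability densities $te^{-2t|z|}$:
\[
K(\zeta)=2\int_0^\infty\prod_{i=1}^d\big(te^{-2t|\zeta_i|}\big)\dd\mu(t),\qquad\dd\mu(t)=\frac{2^{p-1}}{\Gamma(p)}t^{s-1}e^{-2t}\dd t .
\]
The measure $\mu$ is finite, and $J_c=\int t^{-1}\dd\mu$. Put
\[
T_t(\xi)=\int_\R te^{-2t|z|}\cos(2\xi z)\dd z=\frac{t^2}{t^2+\xi^2},\qquad\rho=\frac{\per_1(E,Q_L)}{L^d}.
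\]
Then \eqref{eq:pars} gives
\begin{equation}\label{eq:FF}
\F(u)=J\rho-\int\Big\langle1-\prod_{i=1}^dT_t(\xi_i)\Big\rangle_u\dd\mu(t).
\end{equation}

Let $\F^1$ be the right-hand side of \eqref{eq:FF} in dimension one, with the same $J$ and $\mu$. In that case $\rho$ is the number of jumps per unit length. Denote by $u_{x_i^\perp}$ the restriction of $u$ to the line through $x_i^\perp\in[0,L)^{d-1}$ in the direction $e_i$. The slicing formula for the perimeter and Parseval's identity in $x_i^\perp$ yield the exact decomposition
\begin{equation}\label{eq:dec}
\F(u)=\sum_{i=1}^d\fint\F^1(u_{x_i^\perp})\dd x_i^\perp+\int W_t(u)\dd\mu(t).
\end{equation}
Here $W_t(u)=\langle\gamma_t\rangle_u$ is the \emph{cross interaction} at scale $1/t$, with
\begin{equation}\label{eq:gamma}
\gamma_t(\xi)=\sum_{i=1}^d\big(1-T_t(\xi_i)\big)-1+\prod_{i=1}^dT_t(\xi_i)=\sum_{i=2}^d\big(1-T_t(\xi_i)\big)\Big(1-\prod_{j<i}T_t(\xi_j)\Big).
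\end{equation}
In particular $0\le W_t(u)\le d$.

\begin{remark}\label{rmk:W0}
If $W_t(u)=0$ for one $t>0$, then $E\in\mathcal C_L$. Indeed, $\gamma_t$ vanishes only on the coordinate axes, so $u(x)=\sum_iu_i(x_i)$. If two of the $u_i$ were nonconstant, $u$ would take at least three values.
\end{remark}

\section{Key features of the one-dimensional problem}\label{sec:1d}

In this section $u:\R\to\{\pm1\}$ is $L$-periodic, with $\rho$ jumps per unit length. The goal is Theorem~\ref{thm:1d}. We shall often use the function
\[
v(t)=1-\tanh t+t\sech^2t,\qquad v'(t)=-2t\tanh t\sech^2t,
\]
which decreases from $1$ to $0$ on $[0,\infty)$. For $h>0$ define
\[
j(h)=\int\frac{1-v(th)}t\dd\mu(t),\qquad\Omega_h(\xi)=\int T_t(\xi)\sech^2(th)\dd\mu(t),\qquad c(h)=\Omega_h(0).
\]
Let $n(x,z)$ be the number of jumps of $u$ between $x$ and $x+z$, and set
\[
\delta_u(z)=\fint_0^L\big(n(x,z)-\mathbf 1_{\{n(x,z)\text{ odd}\}}\big)\dd x\ge0,\qquad
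\kappa_{t,h}(z)=\frac{t\sinh\big(2t(h-|z|)_+\big)}{2\cosh^2(th)}\ge0.
\]
The following two quantities are nonnegative:
\[
S_h(u)=2\iint\kappa_{t,h}(z)\delta_u(z)\dd z\dd\mu(t),\qquad B_h(u)=\big\langle\Omega_h(\xi)\cos^2(h\xi)\big\rangle_u.
\]

\begin{lemma}[cf.\ \cite{Reg26a}]\label{lem:id}
For every $h>0$,
\begin{equation}\label{eq:id}
\F^1(u)=(J-j(h))\rho-c(h)+S_h(u)+B_h(u).
\end{equation}
\end{lemma}

\begin{proof}
Direct integration gives
\[
\int_\R\kappa_{t,h}(z)\cos(2\xi z)\dd z=T_t(\xi)\Big(1-\frac{\cos^2(h\xi)}{\cosh^2(th)}\Big),\qquad
2\int_\R|z|\kappa_{t,h}(z)\dd z=\frac{1-v(th)}t .
\]
In particular $\kappa_{t,h}$ has mass $1-\sech^2(th)$. By \eqref{eq:pars}, $\langle\cos(2\xi z)\rangle_u=1-2\rho|z|+2\delta_u(z)$. Integrate this identity against $\kappa_{t,h}(z)\dd z\dd\mu(t)$ and insert the result in \eqref{eq:FF}.
\end{proof}

\begin{corollary}\label{cor:1d}
One has $e_J(h)=(J-j(h))/h-c(h)$. If $u$ is nonconstant, then $\F^1(u)\ge e_J(1/\rho)$, with equality only for periodic stripes. If $0<J<J_c$, then $j(h^*)=J$ for a unique $h^*$, and $e_J$ is strictly decreasing on $(0,h^*]$ and strictly increasing on $[h^*,\infty)$. Moreover $h^*\to0$ as $J\to0$.
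\end{corollary}

\begin{proof}
Take $h=1/\rho$ in \eqref{eq:id}. For stripes of width $h$, both $S_h$ and $B_h$ vanish. Conversely, $B_h(u)=0$ means $u(\cdot+h)=-u$. Since $\rho h=1$, each half-open interval of length $h$ then contains exactly one jump. The last two claims follow from $e_J'(h)=(j(h)-J)/h^2$, because $j$ increases strictly from $0$ to $J_c$.
\end{proof}

From now on $0<J<J_c$, and \emph{lengths are measured in units of $h^*$}. After multiplying the energy by a positive constant, all the formulas from \eqref{eq:FF} on hold with
\begin{equation}\label{eq:norm}
\dd\mu(t)=t^{s-1}e^{-\eps t}\dd t,\qquad\eps=2/h^*,\qquad J=j(1).
\end{equation}
The optimal width is now $1$, and $e_J(1)=-c(1)$. The ratio $\tau/J_c$ is unaffected by this normalization. For $s>1$ it equals
\begin{equation}\label{eq:tau}
\frac\tau{J_c}=\int v\dd\nu,\qquad\dd\nu(t)=\frac{\eps^{s-1}}{\Gamma(s-1)}t^{s-2}e^{-\eps t}\dd t .
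\end{equation}

In the rest of this section we assume $\eps\le\bar\eps$, and constants depend only on $s$ and $\bar\eps$. For $h\in[1/2,2]$ one then has
\begin{equation}\label{eq:unif}
j'(h)\asymp1,\qquad\Omega_h(\xi)\asymp(1+\xi^2)^{-1},\qquad|\partial_h\Omega_h(\xi)|\le C.
\end{equation}
Let $g(\xi)=(1-\xi^2/2)_+^2$. Since $\cos\xi>1-\xi^2/2$ for $\xi\ne0$, and $\cos^2\xi-g(\xi)\sim\xi^4/12$ at the origin,
\begin{equation}\label{eq:g}
\cos^2\xi-g(\xi)\ge C^{-1}\min\{\xi^4,1\}\cos^2\xi .
\end{equation}
We split the last two terms of \eqref{eq:id} as $S_h+B_h=G_h+D_h$, where
\[
G_h(u)=\big\langle\Omega_h(\xi)g(h\xi)\big\rangle_u,\qquad D_h(u)=S_h(u)+\big\langle\Omega_h(\xi)\big(\cos^2(h\xi)-g(h\xi)\big)\big\rangle_u .
\]
The term $D_h$ will pay for the incompatibility of the box with the optimal width.

\begin{lemma}\label{lem:gap}
There are $\delta,C_0>0$ such that, if $h\in[1/2,2]$, $L>8$, $u$ is nonconstant and $LD_h(u)\le\delta$, then $B_h(u)\le C_0D_h(u)$.
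\end{lemma}

\begin{proof}
Let $w(x)=\frac12\big(u(x+h/2)+u(x-h/2)\big)$, so that $\hat w(\xi)=\cos(h\xi)\hat u(\xi)$. By \eqref{eq:unif} and \eqref{eq:g}, the Sobolev norms on $\R/L\Z$ satisfy
\begin{equation}\label{eq:sob}
LB_h(u)\le C\|w\|_{H^{-1}}^2,\qquad\|w''\|^2_{H^{-3}}\le CLD_h(u).
\end{equation}
If two jumps were at distance at most $3h/4$, then $L\delta_u(z)\ge h/10$ for $z\in[0.8h,0.9h]$, and hence $LS_h(u)\ge C^{-1}$. This is excluded for small $\delta$. It follows that $w=0$ on $(y-h/4,y+h/4)$ for every jump $y$.

Fix $\phi_0,\phi_1\in C_c^\infty(-1/8,1/8)$ with $\int x^k\phi_l\dd x=\mathbf 1_{\{k=l\}}$ for $k,l\in\{0,1\}$. Let $y$ be a jump and let $f\in H^1$ be supported in $[y-4,y+4]$. The function
\[
f-\sum_{l=0}^1\phi_l(\cdot-y)\int(x-y)^lf(x)\dd x
\]
has vanishing moments of order $0$ and $1$. Hence it equals $F''$ for some $F$ supported in $[y-4,y+4]$. Since $w$ vanishes on the supports of the $\phi_l(\cdot-y)$,
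\begin{equation}\label{eq:dual}
\int wf=\int wF'',\qquad\|F\|_{H^3}\le C\|f\|_{H^1}.
\end{equation}

Suppose that the jump following $y$ is at distance at least $2h$. Then $w$ is constantly $1$ or $-1$ on $(y+h/2,y+3h/2)$. The choice $f=\phi_0(\cdot-y-h)$ gives $1\le C\|w''\|_{H^{-3}}\le C\sqrt\delta$, which is false for small $\delta$.

Thus all distances between consecutive jumps lie in $(3/8,4)$. So there is a partition of unity subordinate to the intervals $(y-4,y+4)$, with bounded overlap and bounded derivatives. Applying \eqref{eq:dual} to each piece and summing, we find $F$ satisfying \eqref{eq:dual} for every $f\in H^1(\R/L\Z)$. Therefore $\|w\|_{H^{-1}}\le C\|w''\|_{H^{-3}}$, and \eqref{eq:sob} concludes the proof.
\end{proof}

Let $m_L=\min_{n\in\N}e_J(L/(2n))$ be the least energy of periodic stripes that fit in the box.

\begin{theorem}\label{thm:1d}
There is $\bar L=\bar L(s,\bar\eps)$ such that, if $L\ge\bar L$ or $L\in2\N$, then $-c(1)\le m_L<0$ and every $L$-periodic $u$ satisfies
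\begin{equation}\label{eq:1d}
\F^1(u)\ge\frac{m_L}{c(1)}\int\sech^2t\,\big\langle1-T_t(\xi)g(\xi)\big\rangle_u\dd\mu(t).
\end{equation}
\end{theorem}

\begin{proof}
Put $\Delta=m_L-e_J(1)$. Then $\Delta=0$ for $L\in2\N$, and $0\le\Delta\le CL^{-2}$ for large $L$ because $e_J'(1)=0$. This gives the bounds on $m_L$.

The right-hand side of \eqref{eq:1d} equals $m_L+|m_L|G_1(u)/c(1)$. For constant $u$ both sides vanish. It is therefore enough to prove
\begin{equation}\label{eq:1dgoal}
\F^1(u)\ge m_L+G_1(u)\qquad\text{for nonconstant }u .
\end{equation}
By \eqref{eq:id}, $\F^1(u)=e_J(1)+D_1(u)+G_1(u)$. So \eqref{eq:1dgoal} holds if $D_1(u)\ge\Delta$, and in particular if $L\in2\N$.

Assume now that $D_1(u)<\Delta$ and that $L$ is large. Lemma~\ref{lem:gap} gives $G_1\le B_1\le C_0D_1$, whence $\F^1(u)-e_J(1)\le CL^{-2}$. Taking $h=1/\rho$ in \eqref{eq:id}, we get
\[
\big(e_J(h)-e_J(1)\big)+D_h(u)+G_h(u)\le CL^{-2},
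\]
with three nonnegative terms on the left. By Corollary~\ref{cor:1d} and \eqref{eq:unif}, $|h-1|\le C/L$. So Lemma~\ref{lem:gap} also applies with this $h$. Since $e_J(h)\ge m_L$,
\[
\F^1(u)-m_L\ge G_h(u)+D_h(u)\ge\big\langle\Omega_h(\xi)\big(g(h\xi)+C_0^{-1}\cos^2(h\xi)\big)\big\rangle_u .
\]
The support of $g$ is $[-\sqrt2,\sqrt2]$, and $\sqrt2<\pi/2$. On this interval the last multiplier is uniformly Lipschitz in $h$, and for $h=1$ it exceeds $\Omega_1g$ by a positive constant. For large $L$ it thus dominates $\Omega_1g$ on all of $\R$. This proves \eqref{eq:1dgoal}.
\end{proof}

\section{Preliminary lemmas}

We return to dimension $d$. When \eqref{eq:1d} is summed over the $d$ directions, the result may lie below $m_L$. The first lemma bounds the deficit by the cross interaction. Set
\[
\Lambda(t)=1+\tfrac32t^2+\tfrac12t^4+\eta(t),\qquad\eta(t)=\min\{t^2/2,\,1/16\}.
\]

\begin{lemma}\label{lem:mult}
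For all $t>0$ and $\xi\in\R^d$,
\[
\sum_{i=1}^d\big(1-T_t(\xi_i)g(\xi_i)\big)\le1+\Lambda(t)\gamma_t(\xi).
\]
\end{lemma}

\begin{proof}
For $x,y\ge0$ let
\[
a(x)=\frac x{t^2+x},\qquad U(x)=1-(1-a(x))(1-x/2)_+^2,\qquad z=x+y+\frac{xy}{t^2},
\]
so that $1-a(z)=(1-a(x))(1-a(y))$. We claim that
\begin{equation}\label{eq:merge}
U(x)+U(y)-U(z)\le\Lambda(t)a(x)a(y).
\end{equation}
This is trivial if $xy=0$. For $x\ge2$ the left-hand side does not depend on $x$, while the right-hand side increases with $x$. By symmetry we may thus assume $x,y\in(0,2]$.

Write $U=a+(1-a)\sigma$ with $\sigma(x)=1-(1-x/2)_+^2$. Then
\[
\frac{U(x)+U(y)-U(z)}{a(x)a(y)}=1+t^2\Big(\frac{\sigma(x)}x+\frac{\sigma(y)}y\Big)+t^4\,\frac{\sigma(x)+\sigma(y)-\sigma(z)}{xy}.
\]
With $b=1-(x+y)/2$, the right-hand side equals $1+\frac32t^2+\frac12t^4+R$, where
\[
R=\frac{t^2b}2+t^4\,\frac{(1-z/2)_+^2-b^2}{xy}.
\]
If $z\le2$, the identity $1-z/2=b-xy/(2t^2)$ gives $R=-\frac{t^2}2(1-z/2)\le0$. If $z>2$ and $b\le0$, again $R\le0$. If $z>2$ and $b>0$, then $xy\le1$ and $b\le1$, so $R\le\frac12t^2b-(t^2b)^2\le\eta(t)$. This proves \eqref{eq:merge}.

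Now define $y_i\ge0$ by $1-a(y_i)=\prod_{j\le i}T_t(\xi_j)$. Apply \eqref{eq:merge} with $x=\xi_i^2$, $y=y_{i-1}$, $z=y_i$, and sum over $i=2,\dots,d$. By \eqref{eq:gamma} we get $\sum_iU(\xi_i^2)-U(y_d)\le\Lambda(t)\gamma_t(\xi)$. Since $U(y_d)\le1$, the lemma follows.
\end{proof}

The deficit is too large to be absorbed scale by scale. The next lemma lets short scales pay for long ones. It relies on the fact that $u$ takes only two values.

\begin{lemma}\label{lem:scales}
For $0<t'\le t$ one has $t'^2W_{t'}(u)\le2t\big(t+\frac35t'\big)W_t(u)$.
\end{lemma}

\begin{proof}
Let $r=t/t'$ and fix $i\ge2$. Let $Z$ be an exponential random variable of mean $1/(2t)$. Let $Y=\sum_{j<i}Y_je_j$, where the $Y_j$ have density $te^{-2t|z|}$ and all variables are independent. For $\alpha,\beta\ge0$ and $k=1,2$ put
\begin{gather*}
q(x)=\tfrac12\big[u(x+\alpha Ze_i+\beta Y)-u(x+\alpha Ze_i)-u(x+\beta Y)+u(x)\big],\\
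N_k(\alpha,\beta)=\E\fint_{Q_L}|q|^k\dd x .
\end{gather*}
Since $|q|\in\{0,1,2\}$, we have $N_1\le N_2\le2N_1$. By Parseval's identity,
\[
N_2(\alpha,\beta)=\Big\langle\big(1-T_t(\alpha\xi_i)\big)\Big(1-\prod_{j<i}T_t(\beta\xi_j)\Big)\Big\rangle_u .
\]
Thus $N_2(1,1)$ and $N_2(r,r)$ are the $i$-th terms of $W_t$ and $W_{t'}$ in \eqref{eq:gamma}. The product of the $T_t(\beta\xi_j)$ is decreasing and log-convex in $\beta^2$. Hence $N_2(1,\beta)$ is nondecreasing and concave in $\beta^2$, and it vanishes at $\beta=0$.

For fixed $\beta Y$, the $L^1$ norm of $q$ is a subadditive function of the displacement $\alpha Z$, by the triangle inequality and periodicity. The variable $rZ$ has the law of a sum of independent copies of $Z$ whose number is independent and geometric with mean $r$. It follows that $N_1(r,r)\le rN_1(1,r)$.

In the same way, $N_1(1,\beta)$ is subadditive in $\beta$. Write $r=n+\beta$ with an integer $n\ge0$ and $1\le\beta<2$. We have the two bounds
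\begin{align*}
N_1(1,\beta)&\le N_2(1,\beta)\le\beta^2N_2(1,1),\\
N_1(1,\beta)&\le N_2(1,1)+N_2(1,\beta-1)\le2N_2(1,1).
\end{align*}
Since $\min\{\beta^2,2\}-\beta\le2-\sqrt2<3/5$, we get $N_1(1,r)\le(r+\frac35)N_2(1,1)$. Altogether $N_2(r,r)\le2r(r+\frac35)N_2(1,1)$. Summing over $i$ gives the claim.
\end{proof}

The two lemmas will be combined through the bounded functions
\[
\omega(t)=1-\Lambda(t)\sech^2t,\qquad\varphi(t)=\frac{\omega_+(t)}{t+4/3}-\frac{2\omega_-(t)}t,
\]
where $\omega_\pm=\max\{\pm\omega,0\}$. The last lemma is an elementary estimate on $\varphi$.

\begin{lemma}\label{lem:phi}
There is $t_1\in(2,2.2)$ such that $\omega<0$ on $(0,t_1)$ and $\omega>0$ on $(t_1,\infty)$. Moreover $\varphi\ge\psi-V$, where
\[
\psi(t)=\frac1{\max\{t,6\}+3/2},\qquad V(t)=\min\Big\{\frac45,\ \frac32v(t)\Big\}.
\]
\end{lemma}

\begin{proof}
We have $\omega=-H\sech^2t$ with
\[
H(t)=\Lambda(t)-\cosh^2t=\eta(t)+\frac{t^2}2+\frac{t^4}6-\frac{2t^6}{45}-\cdots,
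\]
where all the omitted coefficients are negative. So $H/t^4$ is strictly decreasing. Since $H(2)>0>H(2.2)$, the first claim follows. For the second we use that $\psi=2/15$ on $[0,6]$ and that
\begin{equation}\label{eq:v}
v(t)\cosh^2t=t+\tfrac12(1+e^{-2t})\ge t+\tfrac12 .
\end{equation}

\textbf{Step 1.} We show that $\varphi\ge-\frac23=\frac2{15}-\frac45$, that is, $H\le\frac t3\cosh^2t$. By Taylor expansion,
\[
\tfrac t3\cosh^2t-H\ge P-\eta,\qquad P(t)=\frac t3-\frac{t^2}2+\frac{t^3}3-\frac{t^4}6+\frac{t^5}9 .
\]
For $t\le1/3$ we have $P\ge t/3-t^2/2\ge t^2/2$. For $t\ge1/3$ we have $P\ge P(1/3)>1/16$, because
\[
18P'=(6-18t+14t^2)+t^2(4-12t+10t^2)>0 .
\]
Since $v(1.15)>8/15$, this proves the lemma on $(0,1.15]$.

\textbf{Step 2.} Let $1.15\le t\le t_1$ and $k=H/t$. By Step 1 and \eqref{eq:v}, it suffices to show
\begin{equation}\label{eq:A2}
2k(t)+\tfrac2{15}\cosh^2t\le\tfrac32t+\tfrac34 .
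\end{equation}
For $t\ge1.15$ we have $k''\le\frac1{8t^3}+t-\frac89t^3<0$. From $k(1.6)=0.95998\ldots$ and $k'(1.6)=-0.13366\ldots$ we obtain $k(t)\le1.175-0.134t$ on $[1.15,2]$. On this interval \eqref{eq:A2} thus follows from $\frac2{15}\cosh^2t\le1.768t-1.6$. The latter holds at both endpoints ($0.41<0.43$ and $1.89<1.93$), hence in between by convexity. On $[2,2.2]$ the function $k$ is decreasing, so the left-hand side of \eqref{eq:A2} is at most $0.91+2.79<3.75$.

\textbf{Step 3.} Let $t_1\le t\le6$, so that $V=\frac32v$. After multiplying by $(t+\frac43)\cosh^2t$ and using \eqref{eq:v}, we need
\[
\frac{37-6t}{45}\cosh^2t+\frac{11}4t\ge\frac{t^4}2+\frac1{16}.
\]
It suffices that $f(t)+2.7t^{-3}\ge\frac12$, where $f(t)=(37-6t)e^{2t}/(180t^4)$. On $[2,2.8]$ we have $f\ge20.2e^4/2880>0.38$ and $2.7t^{-3}>0.12$. On $[2.8,6]$ the function $(\log f)'=2-4/t-6/(37-6t)$ is concave, and it is positive at $2.8$. Hence $f\ge\min\{f(2.8),f(6)\}>0.49$ there, while $2.7t^{-3}>0.01$.

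\textbf{Step 4.} For $t\ge6$, the inequality $\varphi\ge\psi$ is equivalent to $(6t+9)\Lambda(t)\le\cosh^2t$. At $t=6$ the left-hand side is below $32000$ and the right-hand side is above $40000$. After division by $t^5$, the left-hand side decreases and the right-hand side increases.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Setting the parameters}

We work in the normalization \eqref{eq:norm}. The right-hand side of \eqref{eq:tau} increases to $1$ as $\eps\to\infty$. So $\tau\le J_c/20$ implies $\eps\le\bar\eps(s)$, and we fix $\bar L=\bar L(s,\bar\eps(s))$ as in Theorem~\ref{thm:1d}. Apart from this, the assumptions on $p$ and $\tau$ are used only in the following statement.

\begin{proposition}\label{prop:par}
Under assumption (a) or (b) of Theorem~\ref{thm:main}, $\int\varphi\dd\nu>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:phi} it suffices to prove $\int\psi\dd\nu>\int V\dd\nu$. We first record two facts.

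The function $\psi-V$ is negative at $0$, nondecreasing on $[0,6]$, and positive on $[6,\infty)$ by the identity in \eqref{eq:v}. So it changes sign once. Consequently:
\begin{itemize}
\item[$(*)$] if $\psi-V$ has positive integral against a weight, this remains true when the weight is multiplied by a positive nondecreasing function.
\end{itemize}
Next, $t(1+\tanh t)-2\log\cosh t$ is a primitive of $v$, with limit $2\log2$ at infinity. This gives
\begin{equation}\label{eq:tail}
\frac32\int_{1.2}^\infty v\dd t<0.56,\qquad\int_0^3v\dd t>1.36 .
\end{equation}
We denote by $\nu_\alpha$ the exponential law $\alpha e^{-\alpha t}\dd t$.

\textbf{Case (a).} By \eqref{eq:tau}, $\int V\dd\nu\le\frac32\cdot\frac1{20}=0.075$. Choose $\alpha$ so that $\int V\dd\nu_\alpha=\int V\dd\nu$, and let $\Phi(t)=\nu([0,t])-\nu_\alpha([0,t])$. Integration by parts gives $\int\Phi|V'|\dd t=0$.

Since $s\ge2$, the density $\mathrm d\nu/\mathrm d\nu_\alpha$ is log-concave, so the set where it exceeds $1$ is an interval. Hence there is $t_0$ with $\Phi\le0$ on $(0,t_0)$ and $\Phi\ge0$ on $(t_0,\infty)$. We can take $t_0$ finite because $\int\Phi|V'|\dd t=0$. Furthermore $|\psi'|=\theta|V'|$, where
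\[
\theta(t)=0\quad(t\le6),\qquad\theta(t)=\frac{\cosh^2t}{3t(t+3/2)^2\tanh t}\quad(t>6)
\]
is nondecreasing. Therefore
\[
\int\psi\dd\nu-\int\psi\dd\nu_\alpha=\int\Phi|\psi'|\dd t=\int\Phi\,\big(\theta-\theta(t_0)\big)|V'|\dd t\ge0 .
\]

It remains to show $\int\psi\dd\nu_\alpha>\int V\dd\nu_\alpha$. Let $\alpha_1=0.051$. We use \eqref{eq:tail} and the bound $\int_z^\infty e^{-y}y^{-1}\dd y\ge-0.5773-\log z+z-z^2/4$, which follows for $0<z<1$ from the series of the exponential integral. They give
\begin{align*}
\int_0^\infty\psi e^{-\alpha_1t}\dd t&=\frac2{15}\,\frac{1-e^{-6\alpha_1}}{\alpha_1}+e^{1.5\alpha_1}\int_{7.5\alpha_1}^\infty\frac{e^{-y}}y\dd y>1.475,\\
\int_0^\infty Ve^{-\alpha_1t}\dd t&\le\frac45\,\frac{1-e^{-1.2\alpha_1}}{\alpha_1}+0.56\,e^{-1.2\alpha_1}<1.46 .
\end{align*}
If $\alpha\le\alpha_1$ we conclude by $(*)$. If $\alpha>\alpha_1$, then, since $\psi$ is nonincreasing,
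\[
\int\psi\dd\nu_\alpha\ge\int\psi\dd\nu_{\alpha_1}>1.475\,\alpha_1>0.075\ge\int V\dd\nu_\alpha .
\]

\textbf{Case (b).} We may assume $5/3\le s<2$. Then $\mathrm d\nu/\mathrm d\nu_\eps$ is decreasing, so $\int v\dd\nu_\eps\le\int v\dd\nu\le1/2000$. The first integral increases with $\eps$, and by \eqref{eq:tail} it exceeds $1/2000$ at $\eps=1/2500$. Hence $\eps<1/2500$. By $(*)$ it suffices to consider the weight $t^{-1/3}e^{-\eps t}$. We have $\psi\le t^{-1}$, and $\psi\ge t^{-1}-\frac32t^{-2}$ for $t\ge6$. Therefore
\begin{align*}
\int_0^\infty\psi\,t^{-1/3}\dd t&\ge\tfrac15\,6^{2/3}+3\cdot6^{-1/3}-\tfrac98\,6^{-4/3}>2.2,\\
\int_0^\infty\psi\,t^{-1/3}(1-e^{-\eps t})\dd t&\le3\,\Gamma(2/3)\,\eps^{1/3}<0.3,\\
\int_0^\infty V\,t^{-1/3}\dd t&\le\tfrac65\,(1.2)^{2/3}+0.56\,(1.2)^{-1/3}<1.89 .
\end{align*}
Since $2.2-0.3>1.89$, the proof is complete.
\end{proof}

\subsection{Lower bound and equality case}

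Let $L\ge\bar L$ or $L\in2\N$, and let $u$ be any $Q_L$-periodic configuration.

\textbf{Step 1.} Apply Theorem~\ref{thm:1d} to almost every slice, and then Lemma~\ref{lem:mult}. Since $-1\le m_L/c(1)<0$ and $\int\sech^2t\dd\mu=c(1)$,
\begin{align*}
\sum_{i=1}^d\fint\F^1(u_{x_i^\perp})\dd x_i^\perp
&\ge\frac{m_L}{c(1)}\int\sech^2t\,\Big\langle\sum_{i=1}^d\big(1-T_t(\xi_i)g(\xi_i)\big)\Big\rangle_u\dd\mu(t)\\
&\ge m_L-\int\Lambda(t)\sech^2t\;W_t(u)\dd\mu(t).
\end{align*}
By \eqref{eq:dec}, it follows that $\F(u)\ge m_L+\int\omega(t)W_t(u)\dd\mu(t)$.

\textbf{Step 2.} Let $N(u)=\sup_{0<t\le t_1}t^2W_t(u)<\infty$. Since $\frac35t_1<\frac43$, Lemma~\ref{lem:scales} gives
\[
W_t(u)\le\frac{N(u)}{t^2}\quad(t\le t_1),\qquad W_t(u)\ge\frac{N(u)}{2t(t+4/3)}\quad(t\ge t_1).
\]
The function $\omega$ is nonpositive in the first range and nonnegative in the second. Therefore
\begin{equation}\label{eq:final}
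\F(u)\ge m_L+\frac{N(u)}2\int\frac{\varphi(t)}t\dd\mu(t).
\end{equation}
The measure $t^{-1}\dd\mu$ is a positive multiple of $\nu$, so the last integral is positive by Proposition~\ref{prop:par}.

\textbf{Step 3.} The best periodic stripes have energy $m_L$, so they are minimizers by \eqref{eq:final}. Conversely, a minimizer $u$ has $N(u)=0$, and by Remark~\ref{rmk:W0} it depends on one coordinate only. It is nonconstant because $m_L<0$. Corollary~\ref{cor:1d} gives $m_L=\F^1(u)\ge e_J(1/\rho)\ge m_L$. Hence $u$ is a configuration of periodic stripes of width $h=1/\rho$, and $e_J(h)=m_L$. \qed

\section{Proof of Theorem~\ref{thm:neg}}

We keep the normalization \eqref{eq:norm}. The competitor is obtained from stripes by exchanging the two phases across a few staircases of slope $1/2$.

\subsection{The energy of a staircase defect}

\begin{proposition}\label{prop:def}
Let $d\ge2$ and
\[
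X(t)=\frac{\tanh t-t\sech^2t+\tanh^2t}{2t}-\frac1t+\frac{\sinh t}{t^2(2\cosh t-1)} .
\]
Then $\displaystyle\limsup_{L\to\infty}\frac L4\Big(\min\F-\min_{\mathcal C_L}\F\Big)\le\int X\dd\mu$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:1d}, for large $L$ the minimum over $\mathcal C_L$ is $e_J(h)$, where $h=L/(2n)$ for some $n\in\N$ and $h\to1$ as $L\to\infty$. Let $\sigma$ be the $(L/2)$-periodic function equal to $1$ on $[0,L/4)$ and to $-1$ on $[L/4,L/2)$. Define
\[
u(x)=(-1)^k\sigma(x_2-kh/2)\qquad\text{for }kh\le x_1<(k+1)h,\quad k\in\Z .
\]
This function is $Q_L$-periodic because $nh=L/2$. Its interfaces normal to $e_2$ have density $4/L$. On each hyperplane $\{x_1=kh\}$ a fraction $2h/L$ of the interface is missing. Thus $\rho=1/h+2/L$.

Let $Z$ have density $te^{-2t|z|}$. If $x_1$ is uniformly distributed, the displacement $Z$ changes the column index by $k$ with probability $P_k=\E(1-|Z/h-k|)_+$. Explicitly, with $q=e^{-2th}$,
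\[
P_0=1-\frac{1-q}{2th},\qquad P_k=\frac{\sinh^2(th)}{th}\,q^{|k|}\quad(k\ne0).
\]
The autocorrelation of $\sigma$ is $1-\frac8L\dist(\cdot,\frac L2\Z)$. By \eqref{eq:pars},
\[
\Big\langle\prod_iT_t(\xi_i)\Big\rangle_u=\sum_{k\in\Z}(-1)^kP_k\Big(1-\frac8Lb_k\Big),\qquad b_k=\E\dist\Big(Z-\frac{kh}2,\frac L2\Z\Big).
\]
For stripes of width $h$, the same average equals $\sum_k(-1)^kP_k$, which is therefore nonnegative. Hence \eqref{eq:FF} gives
\begin{equation}\label{eq:def}
\frac L4\big(\F(u)-e_J(h)\big)=\frac J2-2\int\Sigma_L(t)\dd\mu(t),\qquad\Sigma_L(t)=\sum_{k\in\Z}(-1)^kP_kb_k .
\end{equation}

We claim that $\Sigma_L\ge-h/2$. We have $b_{-k}=b_k\ge0$ and $|b_{k+1}-b_k|\le h/2$. So the numbers $\beta_k=q^k(b_k-b_0)$ satisfy
\[
2\Big|\sum_{k\ge0}(-1)^k\beta_k\Big|\le\sum_{k\ge0}|\beta_{k+1}-\beta_k|\le\frac h2\sum_{k\ge0}\big(q^{k+1}+k(1-q)q^k\big)=\frac{hq}{1-q}.
\]
Since $\sinh^2(th)=(1-q)^2/(4q)$, we get $\Sigma_L\ge b_0\sum_k(-1)^kP_k-h\frac{1-q}{4th}\ge-h/2$, as claimed.

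For fixed $t$, as $L\to\infty$, we have $b_k\to\E|Z-k/2|=|k|/2+e^{-t|k|}/(2t)$, and $b_k\le|k|h/2+1/(2t)$. Summing the geometric series,
\[
2\Sigma_L(t)\to-\frac{\tanh^2t}{2t}+\frac1t-\frac1{t^2}\Big(\frac{1-e^{-2t}}2+\frac{2\sinh^2t}{e^{3t}+1}\Big).
\]
The last bracket equals $\sinh t/(2\cosh t-1)$. Recall that $J=\int(\tanh t-t\sech^2t)t^{-1}\dd\mu$ and that $\mu$ is finite. Fatou's lemma in \eqref{eq:def} concludes the proof.
\end{proof}

\subsection{The sign of the defect energy}

It remains to show that $\int X\dd\mu<0$ in both cases of Theorem~\ref{thm:neg}. Note that $X(t)=O(t)$ at $0$ and $X(t)=O(t^{-2})$ at infinity.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:X1}
X(t)<\frac{t^2}2-\frac t3\qquad\text{for all }t>0 .
\end{equation}
Comparing Taylor coefficients, one checks that
\begin{gather*}
(1+t^2)\sinh t\le(t+t^3/6)(2\cosh t-1),\qquad(3-t^2)\sinh^2t\le3t^2,\\
\sinh2t-2t\le\tfrac{2t}3(\cosh2t-1).
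\end{gather*}
The second inequality says that $\tanh^2t\le3t^2/(3+2t^2)$. The third says that $\tanh t-t\sech^2t\le\frac23t\tanh^2t$. Together with the first, they give
\[
X(t)\le\frac{t(3+2t)}{6+4t^2}-\frac{5t}{6(1+t^2)}
=\frac{t^2}2-\frac t3-\frac{t^2\big[(3-9t+7t^2)+t^2(2-4t+6t^2)\big]}{6(3+2t^2)(1+t^2)} .
\]
Both quadratics in the square bracket are positive, so \eqref{eq:X1} holds. It implies
\[
\int X\dd\mu<\frac{\Gamma(s+1)}{\eps^{s+1}}\Big(\frac{s+1}{2\eps}-\frac13\Big).
\]
Since $\eps=2/h^*$, this settles case (b).

\textbf{Step 2.} We claim that $X(t)>0$ for $t\ge5/4$. Indeed,
\[
t^2X(t)=\frac{\sinh t}{2\cosh t-1}-\frac t{e^{2t}+1}-\frac{t(1+t)}{2\cosh^2t}.
\]
The first term is at least $1/2$ for $t\ge\log2$. The two subtracted terms are decreasing for $t\ge5/4$, and at $5/4$ their sum is less than $0.49$.

\textbf{Step 3.} For $0<a<1$ we compute $M(a)=\int_0^\infty t^{a-1}X(t)\dd t$. Let $\lambda(z)=\sum_{m\text{ odd}}m^{-z}$, with $m\ge1$. Termwise integration of $\tanh t=\sum_{m\text{ odd}}2t/(t^2+\pi^2m^2/4)$ gives
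\begin{align*}
I_1&:=\int_0^\infty t^{a-2}\tanh t\dd t=\frac\pi{\sin(\pi a/2)}\Big(\frac\pi2\Big)^{a-2}\lambda(2-a),\\
I_2&:=\int_0^\infty t^{a-3}(t-\tanh t)\dd t=\frac\pi{\cos(\pi a/2)}\Big(\frac\pi2\Big)^{a-3}\lambda(3-a).
\end{align*}
We use the identities $\tanh t-t\sech^2t=-t^2(t^{-1}\tanh t)'$, $\tanh^2t=(t-\tanh t)'$ and
\[
\frac{\sinh t}{2\cosh t-1}=\frac34\tanh\frac{3t}2-\frac14\tanh\frac t2 .
\]
Integration by parts and scaling yield $2M(a)=aI_1+(2-a)I_2-2^{a-3}(3^{3-a}-1)I_2$. That is,
\[
\Big(\frac\pi2\Big)^{2-a}M(a)=\frac{\pi a/2}{\sin(\pi a/2)}\,\lambda(2-a)-\frac{2^{a-3}(3^{3-a}-1)-2+a}{\cos(\pi a/2)}\,\lambda(3-a).
\]
For $a=1/10$ the first coefficient is less than $1.0042$, and the second is greater than $1.2219$. Moreover,
\begin{align*}
\lambda(1.9)&\le1+3^{-1.9}+5^{-1.9}+7^{-1.9}+\tfrac12\int_8^\infty x^{-1.9}\dd x<1.282,\\
\lambda(2.9)&>1+3^{-2.9}+5^{-2.9}+7^{-2.9}+9^{-2.9}>1.055,
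\end{align*}
where the tail in the first line is bounded by convexity. Since $1.0042\cdot1.282<1.288<1.2219\cdot1.055$, we have $M(1/10)<0$.

\textbf{Step 4.} Let $A(t)=\int_0^ty^{-9/10}X(y)\dd y$. For $0<t\le5/4$, \eqref{eq:X1} gives $A(t)<t^{2.1}/4.2-t^{1.1}/3.3<0$. For $t\ge5/4$, Steps 2 and 3 give $A(t)\le M(1/10)<0$.

In case (a) we have $s\le1/10$, so $f(t)=t^{s-1/10}e^{-\eps t}$ is strictly decreasing. The product $Af$ vanishes at $0$ and at infinity. Therefore
\[
\int X\dd\mu=\int_0^\infty A'f\dd t=\int_0^\infty A\,|f'|\dd t<0 .
\]
By Proposition~\ref{prop:def}, this completes the proof of Theorem~\ref{thm:neg}. \qed

\end{document}
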